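\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Polynomially many trace coordinates]{Polynomially many trace coordinates for $\SL(n,\C)$ and $\SU(p,q)$}
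\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the traces of $O(rn^4\log(rn))$ words determine every point of the $\SL(n,\C)$-character variety of a rank $r$ free group. Moreover, its coordinate ring, which needs exponentially many generators, is the normalization of a subring generated by polynomially many traces. For generic pairs $n^2$ explicit traces suffice, and in $\SU(3,1)$ these reduce to 10.
\end{abstract}

\maketitle

\section{Introduction}

How many traces are needed to determine a pair of matrices up to conjugation? In $\SL(2,\C)$ the answer, due to Vogt and Fricke, is three; see \cite{gold}. Lawton \cite{law} gave nine traces for $\SL(3,\C)$, and Will \cite{will} showed that five are enough in $\SU(2,1)$. Gongopadhyay and Lawton \cite{GL} obtained 30 traces for $\SL(4,\C)$ and 22 for $\SU(3,1)$. Traces of single words are the coordinates wanted in geometry, since they are attached to closed curves.

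All of these lists are extracted from generators of a ring of invariants, and this method scales badly. For a free group of rank $r$, the coordinate ring of the $\SL(n,\C)$-character variety needs at least $r^n/n$ generators, although the variety has dimension $(r-1)(n^2-1)$. If singular matrices are allowed, then exponentially many traces are needed even to tell closed orbits apart (Remark \ref{exp}). Small separating sets of other invariants do exist. Motivated by work of Mulmuley \cite{mul}, Forbes and Shpilka \cite{FS} constructed one of quasi-polynomial size, and Lu \cite{lu} one of polynomial size. Their members are linear combinations of traces of exponentially many words. As far as we know, no subexponential bound was available for traces of single words.

We prove a polynomial bound. Theorem \ref{separate} gives $O(rn^4\log(rn))$ words, of polynomial length, whose traces determine every polystable representation in dimension $n$. Reducible representations and those with finite image are included. Theorem \ref{finite} shows that, after adding polynomially many further words, the trace map is also a finite morphism. It is then a homeomorphism from the character variety onto a closed subvariety of an affine space of polynomial dimension, and the full coordinate ring is recovered by normalization.

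The words are chosen at random. Since the representation may be arbitrarily degenerate, we need estimates for random products that depend only on $n$ and $r$. The first is Theorem \ref{escape}: on any linear group of degree $k$, a random walk of polynomial length avoids a given hyperplane with probability at least $1/2k$, unless the whole orbit lies in it. For permutation matrices this is the polynomial mixing of random walks on regular graphs, and the passage to a universal list of words is modelled on \cite{AKLLR} and \cite{HS}. For Haar measure, bounds of this kind appear in work of Rajan \cite{raj}. Becker and Breuillard \cite{BB} prove uniform exponential escape from arbitrary subvarieties, but for connected semisimple groups, and with a rate that is exponentially small in the degree. The second estimate, Proposition \ref{hyperbolic}, concerns groups over a valued field with a non-integral trace. It is known that some short word then has a non-integral trace (see Theorem \ref{PR}, and compare \cite{BF}). We find such a word, with probability at least $1/32$, in a random list of polynomial size.

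In the last section we return to pairs and ask only for generic coordinates. Theorem \ref{generic} shows that the $n^2-1$ traces $\tr(A^iB^j)$, together with the trace of the commutator, generate the function field. For $n=3$ these are Lawton's coordinates. Corollary \ref{supq} extends Will's coordinates, for generic pairs, to every $\SU(p,q)$.

The two global theorems are existence results. We do not know the best exponent in either, and the only lower bound we offer is the dimension.

\section{Preliminaries}

\subsection{Character varieties}

Throughout, $n,r\geq 2$, and constants implied by $O(\cdot)$ are absolute. Let $F_r$ be the free group on $x_1,\dots,x_r$. A word is \emph{positive} if it involves no inverses. We write
$$\fX=\fX(F_r,\SL(n,\C))=\SL(n,\C)^r\quot\SL(n,\C).$$
This is a normal irreducible affine variety. Its points are the conjugation classes of polystable (that is, completely reducible) representations, and $\C[\fX]$ is generated by traces of words \cite{P}. A finite set $\cS\subset F_r$ defines the \emph{trace map}
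$$t_\cS:\fX\to\C^\cS,\qquad [\rho]\mapsto(\tr\rho(w))_{w\in\cS}.$$

\begin{theorem}[Procesi \cite{P}, Razmyslov \cite{Ra}]\label{PR}
Let $w$ be a positive word in generic $n\times n$ matrices over $\Q$. Then $\tr(w)$ is a $\Q$-linear combination of products $\tr(u_1)\cdots\tr(u_j)$, and $w$ is a $\Q$-linear combination of products $\tr(u_1)\cdots\tr(u_j)\,u_0$. Here the $u_i$ are positive words with $|u_i|\leq n^2$ and $|u_0|<n^2$, and in each product their lengths add up to $|w|$.
\end{theorem}

\begin{remark}\label{exp}
There are no trace identities of degree at most $n$ \cite{P,Ra}. So all cyclic words of length at most $n$ are needed to generate the invariants of $r$ arbitrary matrices. By \cite[Propositions 2.1 and 3.3]{GL}, every generating set of $\C[\fX]$ therefore has at least $r^n/n$ elements.

Next let $u=x_{i_1}\cdots x_{i_n}$ be a word that is not a proper power, and send $x_i$ to the sum of the matrix units $E_{s,s+1}$ with $i_s=i$, indices modulo $n$. The only non-empty positive words with non-zero trace are the powers of rotations of $u$. To separate all these tuples from the zero tuple takes one word for each cyclic class of $u$, so about $r^n/n$ words. Thus invertibility is essential in what follows.
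\end{remark}

\subsection{Zeros and poles of polynomials}

We use the effective Nullstellensatz in the following weak form.

\begin{theorem}[Koll\'ar \cite{kol}]\label{null}
Let $f,f_1,\dots,f_m\in\C[z_1,\dots,z_a]$ have degree at most $d$, where $d\geq 3$, and suppose $f$ vanishes on the common zeros of the $f_j$. Then $f^e=\sum c_jf_j$, with $e$ and the degrees of the polynomials $c_j$ at most $(d+1)^{a+2}$.
\end{theorem}

Let $K$ be the algebraically closed field of Puiseux series in $\tau$ over $\C$, and let $\cO$ be its valuation ring. We treat two settings together.
\begin{itemize}
\item[(Z)] For a field $\F$, a polynomial $f\in\F[z_1,\dots,z_a]$ \emph{detects} $z\in\F^a$ if $f(z)\neq0$.
\item[(P)] A polynomial $f\in\C[z_1,\dots,z_a]$ \emph{detects} $z\in K^a$ if $f(z)\notin\cO$.
\end{itemize}
A set of polynomials detects $z$ if one of its members does.

\begin{lemma}\label{patterns}
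In either setting, let $f_1,\dots,f_m$ have degree at most $\Delta$. As $z$ varies, the set $I(z)=\{j\ |\ f_j\text{ does not detect }z\}$ takes at most $(m\Delta+1)^a$ values.
\end{lemma}

\begin{proof}
Case (Z) is a theorem of R\'onyai, Babai and Ganapathy \cite{RBG}, and we adapt their proof to (P). Take points $z_1,\dots,z_p$ with distinct sets $I_i=I(z_i)$. Choose $c\in\C$ different from the residues of all the $f_j(z_i)$ that lie in $\cO$. Put $G=\prod_j(f_j-c)$ and $G_l=\prod_{j\notin I_l}(f_j-c)$. Then
$$G_l(z_i)/G(z_i)=\prod_{j\in I_l}(f_j(z_i)-c)^{-1}$$
lies in $\cO$, and it is a unit exactly when $I_l\subset I_i$. If the sets are ordered by size, the matrix of residues is triangular with non-zero diagonal. So $G_1,\dots,G_p$ are linearly independent polynomials of degree at most $m\Delta$.
\end{proof}

The next lemma is the double sampling argument of Vapnik and Chervonenkis, in the form used in \cite{HW}.

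\begin{lemma}\label{sample}
In either setting, let $\cP$ be a random set, taking finitely many values, of at most $b$ polynomials of degree at most $\Delta$. Suppose each point of a set $Z$ is detected by $\cP$ with probability at least $\varepsilon$. Then some union of $O(\varepsilon^{-1}a\log(2ab\Delta/\varepsilon))$ values of $\cP$ detects every point of $Z$.
\end{lemma}

\begin{proof}
Draw $2m$ independent copies of $\cP$, with $m\geq 8/\varepsilon$. Let $p$ be the probability that some $z\in Z$ is detected by none of the first $m$. By Chebyshev's inequality, a given $z$ is detected by at least $\varepsilon m/2$ of the last $m$ with probability at least $1/2$. So with probability at least $p/2$ some $z$ has both properties.

Now fix the $2m$ copies and shuffle them. The set of copies detecting $z$ takes at most $(2mb\Delta+1)^a$ values by Lemma \ref{patterns}. A given set of at least $\varepsilon m/2$ copies lands in the second half with probability at most $2^{-\varepsilon m/2}$. Hence $p\leq 2(2mb\Delta+1)^a2^{-\varepsilon m/2}$, which is less than $1$ for some $m$ of the stated size.
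\end{proof}

\section{\texorpdfstring{$\SL(n,\C)$}{SL(n,C)} character variety of a rank \texorpdfstring{$r$}{r} free group.}

In this section we first bound the probability that a random walk lies in a subspace. We then deduce that a single short list of words spans the image of the group algebra in all $n$-dimensional representations at once.

Let $g_t=s_t\cdots s_1\in F_r$, where the steps are independent, equal to $1$ with probability $1/2$, and equal to each $x_i$ with probability $1/2r$.

\begin{theorem}\label{escape}
Let $F_r$ act linearly on a space $V$ of dimension $k\geq1$ over any field, and suppose the orbit of $v$ spans $V$. Then for every subspace $U$ of dimension $j$ and every $t\geq0$,
$$\Prob(g_tv\in U)\leq\frac jk+j(k-j)\exp\left(-\frac{4t}{rk^2}\right).$$
\end{theorem}

\begin{proof}
Write $p_t(U)$ for the left side and $\lambda_t$ for the exponential. Since $U\cup U'\subset U+U'$, we have
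\begin{equation}\label{super}
p_t(U)+p_t(U')\leq p_t(U\cap U')+p_t(U+U').
\end{equation}
We use induction on $t$. The cases $t=0$ and $U=V$ are clear. A proper invariant subspace contains no point of the orbit of $v$, so we may assume $U$ is not invariant.

Put $U_i=x_i^{-1}U$. Then $U\cap U_i$ and $U+U_i$ have dimensions $j-d_i$ and $j+d_i$ for some integers $d_i\geq0$, not all zero. By \eqref{super} and the inductive hypothesis,
\begin{align*}
p_{t+1}(U)&=\frac1{2r}\sum_{i=1}^r\big(p_t(U)+p_t(U_i)\big)\\
&\leq\frac jk+\frac{\lambda_t}{r}\sum_{i=1}^r\big(j(k-j)-d_i^2\big)
\leq\frac jk+\lambda_t\Big(j(k-j)-\frac1r\Big).
\end{align*}
As $j(k-j)\leq k^2/4$, the last bracket is at most $j(k-j)(1-4/rk^2)$, and the result follows.
\end{proof}

\begin{theorem}\label{span}
For every field $\F$ there is a set $\cS\subset F_r$ of $O(rn^4\log(rn))$ positive words, each of length $O(rn^4\log n)$, such that $\rho(\cS)$ and $\rho(F_r)$ have the same linear span for every representation $\rho$ of $F_r$ over $\F$ of dimension at most $n$.
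\end{theorem}

\begin{proof}
By adding trivial summands we may assume the dimension is $n$. For $z=(X_1,\dots,X_r,B)$ with the $X_i$ invertible, let $f_w(z)=\tr(B\,w(X_1,\dots,X_r))$. Let $Z$ be the set of those $z$ for which $f_w(z)\neq0$ for some $w\in F_r$. We must find $\cS$ such that $\{f_w\ |\ w\in\cS\}$ detects every point of $Z$ in the sense of (Z).

Fix $z\in Z$, and let $t=\lceil\frac12rn^4\log(2n^2)\rceil$. Apply Theorem \ref{escape} to left multiplication on the span $V$ of the group generated by the $X_i$, with $v$ the identity matrix and $U$ the hyperplane defined by $B$. Since $\dim V\leq n^2$,
$$\Prob\big(f_{g_t}(z)\neq0\big)\geq\frac1{n^2}-\frac{n^2}{(2n^2)^2}\geq\frac1{2n^2}.$$
The function $f_{g_t}$ is a polynomial of degree at most $t+1$ in $(r+1)n^2$ variables. Now apply Lemma \ref{sample} to $\cP=\{f_{g_t}\}$.
\end{proof}

\begin{theorem}\label{separate}
There is a set $\cS\subset F_r$ of $O(rn^4\log(rn))$ positive words, each of length $O(rn^4\log n)$, whose traces determine every completely reducible representation $F_r\to\GL(n,\C)$ up to conjugation. The trace map $t_\cS$ is injective on $\fX$, and it is an immersion on the irreducible locus.
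\end{theorem}

\begin{proof}
Take $\cS$ from Theorem \ref{span}, for $\F=\C$ and dimension $2n$. The difference $\tr\rho(w)-\tr\rho'(w)$ is a linear function of $(\rho\oplus\rho')(w)$. If it vanishes on $\cS$, then it vanishes on $F_r$, and completely reducible representations with the same character are conjugate.

A tangent vector to $\fX$ at an irreducible point comes from a representation over $\C[\epsilon]/(\epsilon^2)$, which is a complex representation of dimension $2n$. The derivative of $\tr(w)$ is a linear function of the image of $w$. If it vanishes on $\cS$, then it vanishes for all $w$, and so the tangent vector is zero.
\end{proof}

\section{The trace map at infinity.}

An injective morphism need not be proper: a divergent sequence of representations could have bounded traces on $\cS$. In this section we exclude this by enlarging $\cS$. Call $\rho:F_r\to\SL(n,K)$ \emph{unbounded} if $\tr\rho(w)\notin\cO$ for some $w$. We need a short list of words that contains such a $w$ for every unbounded $\rho$.

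The difficulty is that $\rho$ may be close to reducible representations at many different scales. We pass repeatedly to longer random generators until these scales fall into two widely separated groups, and then discard the finer group.

\subsection{Random walks on lattices}

All norms in this section are logarithmic. For $c\in K$ put $\|c\|=-\mathrm{ord}_\tau(c)$, so that $\cO=\{c\ |\ \|c\|\leq0\}$. A \emph{lattice} $U$ in a $K$-vector space $V$ of finite dimension is the $\cO$-span of a basis. For a vector $v$ and an operator $g$, set
$$\|v\|_U=\inf\{q\in\Q\ |\ \tau^qv\in U\},\qquad\|g\|_U=\inf\{q\in\Q\ |\ \tau^qgU\subset U\}.$$
For invertible $g$ let $d_U(g)=\max(\|g\|_U,\|g^{-1}\|_U)$. Then $d_U(gh)\leq d_U(g)+d_U(h)$.

Let $\vol U$ be the norm of the determinant of a basis of $U$, relative to a fixed basis of $V$, and put
$$D(U,U')=\vol(U+U')-\vol(U\cap U').$$
Any two lattices have bases that differ by a diagonal matrix. It follows that $\vol(U+U')+\vol(U\cap U')=\vol U+\vol U'$, and that $D(U,gU)\leq d_U(g)\dim V$. For a third lattice $Z$ we have $D(U,Z)=2\vol(U+Z)-\vol U-\vol Z$ and $(U\cap U')+Z\subset(U+Z)\cap(U'+Z)$. This gives the following analogue of \eqref{super}:
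\begin{equation}\label{sub}
D(U,Z)+D(U',Z)\geq D(U\cap U',Z)+D(U+U',Z).
\end{equation}

\begin{definition}
An \emph{alphabet} is a finite list $\Sigma=(\sigma_1,\dots,\sigma_M)$ of elements of a group. Words in $\Sigma$ may involve inverses, and $|w|$ denotes length as a word in $\Sigma$. The \emph{walk} on $\Sigma$ is $g_t=s_t\cdots s_1$, with independent steps equal to $1$ with probability $1/2$ and to each $\sigma_i^{\pm1}$ with probability $1/4M$. We let $\nu_T(\Sigma)$ be the law of $g_t$ when $t$ is uniform in $\{0,\dots,2T-1\}$.
\end{definition}

\begin{lemma}\label{diffuse}
Let $\Sigma$ be an alphabet of $M$ letters in $\GL(V)$, with $\dim V\leq k$. Let $\theta\geq\delta>0$, and suppose $\max_id_U(\sigma_i)\geq\delta$ for every lattice $U$. If $T\geq600Mk^2(\theta/\delta)^2$ and $g$ has law $\nu_T(\Sigma)$, then $\Prob(d_Z(g)>\theta)\geq1/8$ for every lattice $Z$.
\end{lemma}

\begin{proof}
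Let $\xi_t$ be a sum of $t$ independent variables, each equal to $1$ with probability $1/4M$, to $-1$ with the same probability, and otherwise to $0$. The function $h_t(x)=\E|x+\delta\xi_t|$ is convex. Put $e_t(U)=\E\,D(U,g_tZ)$. We claim that
$$e_t(U)\geq h_t(x),\qquad\text{where }x=\vol U-\vol Z.$$
This is clear for $t=0$. For the inductive step,
$$e_{t+1}(U)=\frac1{4M}\sum_{i=1}^M\big(2e_t(U)+e_t(\sigma_iU)+e_t(\sigma_i^{-1}U)\big).$$
Write $\vol U-a$ and $\vol U+b$ for the volumes of $U\cap\sigma_iU$ and $U+\sigma_iU$. Then $\|\det\sigma_i\|=b-a$, so $U\cap\sigma_i^{-1}U$ and $U+\sigma_i^{-1}U$ have volumes $\vol U-b$ and $\vol U+a$. By \eqref{sub}, the $i$-th summand is at least
$$h_t(x-a)+h_t(x+a)+h_t(x-b)+h_t(x+b)\geq4h_t(x).$$
For some $i$ we have $\max(a,b)\geq d_U(\sigma_i)\geq\delta$, and that summand is at least $2h_t(x)+h_t(x-\delta)+h_t(x+\delta)$. Adding up gives $e_{t+1}(U)\geq h_{t+1}(x)$, as claimed.

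With $\beta=T/2M\geq1$ we have $\E\xi_T^2=\beta$ and $\E\xi_T^4\leq4\beta^2$. So $\E|\xi_T|\geq\sqrt\beta/2$ by H\"older's inequality. Taking $U=Z$ gives
\begin{equation}\label{mean}
\E\,d_Z(g_T)\geq\delta\sqrt\beta/2k>8\theta.
\end{equation}

Let $\zeta$ be the first time that $d_Z(g_t)>2\theta$. We show $\Prob(\zeta\leq T)\geq1/2$. If some letter has $d_Z(\sigma_i)>4\theta$, then $\zeta$ is at most the first time $\sigma_i^{\pm1}$ is used, and this is at most $T$ with probability at least $1/2$. Otherwise, restart the walk at time $\zeta$, and repeat. This cuts $g_T$ into completed pieces with $d_Z\leq6\theta$ and a last piece with $d_Z\leq2\theta$. There are at least $j$ completed pieces with probability at most $\Prob(\zeta\leq T)^j$. So $\Prob(\zeta\leq T)<1/2$ would give $\E\,d_Z(g_T)\leq8\theta$, contrary to \eqref{mean}.

Finally, let $p=\Prob(d_Z(g)>\theta)$, and take $t$ uniform in $\{T,\dots,2T-1\}$. If $\zeta\leq T$, then $d_Z(g_t)>\theta$ or $d_Z(g_tg_\zeta^{-1})>\theta$. The first event has probability at most $2p$. So does the second, given any value $\zeta\leq T$, by the Markov property. Hence $4p\geq1/2$.
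\end{proof}

\subsection{Changing the generators}

Fix an unbounded $\rho$, and identify words with their images. Let $\mathcal A$ be the $K$-span of $\rho(F_r)$, an algebra of dimension $k\leq n^2$. All alphabets in $F_r$ will contain $x_1,\dots,x_r$. Define
$$\delta(\Sigma)=\sup_w\|\tr(w)\|/|w|>0,$$
where $w$ runs over the non-empty words in $\Sigma$. For rational $\theta\geq\delta(\Sigma)$, let $\Lambda(\Sigma,\theta)$ be the $\cO$-algebra generated by the elements $\tau^\theta\sigma_i^{\pm1}$. Applying Theorem \ref{PR} to the matrices $\sigma_i^{\pm1}$ gives two facts.
\begin{itemize}
\item[(i)] The supremum $\delta=\delta(\Sigma)$ is attained at some word $u$. So $\delta\in\Q$, and $\tau^{\delta|u|}u$ has unit trace.
\item[(ii)] $\Lambda(\Sigma,\theta)$ is spanned over $\cO$ by the $\tau^{\theta|w|}w$ with $|w|<n^2$. So it is a lattice in $\mathcal A$, on which the trace is integral.
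\end{itemize}
The element in (i) has an eigenvalue of norm at least $0$. Hence left multiplication on $\mathcal A$ satisfies the hypothesis of Lemma \ref{diffuse} with $\delta=\delta(\Sigma)$.

Write $\Lambda(\Sigma)=\Lambda(\Sigma,\delta(\Sigma))$. Since $2$ is a unit, $\Lambda(\Sigma)$ has a basis $e_1,\dots,e_k$ that is orthogonal for the form $\langle a,b\rangle=\tr(ab)$.

\begin{definition}
The \emph{depths} of $\Sigma$ are the numbers $y_i=-\|\langle e_i,e_i\rangle\|/\delta(\Sigma)$ in $[0,\infty]$, listed in increasing order. Put $Y=2n^2+1$. We say $\Sigma$ has a \emph{$Q$-gap} if no depth lies in the interval $(Y,Q]$.
\end{definition}

The numbers $y_i\delta(\Sigma)$ are the orders of the elementary divisors of the Gram matrix. So they do not depend on the basis, and they cannot increase when the lattice is enlarged. If $\Sigma'$ extends $\Sigma$, then $\tau^{n^2\delta(\Sigma')}\Lambda(\Sigma)\subset\Lambda(\Sigma')$ by (ii). Therefore
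\begin{equation}\label{depth}
y_i(\Sigma')\leq\frac{\delta(\Sigma)}{\delta(\Sigma')}\,y_i(\Sigma)+2n^2.
\end{equation}

The symmetry argument in the next proof is borrowed from randomized linear programming; see \cite{cla}.

\begin{lemma}\label{grow}
Let $\Sigma$ have at most $M$ letters, let $Q$ be a positive integer, and put $T'=600Mn^4Q^2$. Form $\Sigma'$ by appending $m=36n^6$ independent words with law $\nu_{T'}(\Sigma)$. Then $\delta(\Sigma')>Q\delta(\Sigma)$ with probability at least $1-1/2n^2$.
\end{lemma}

\begin{proof}
Let $\theta=Q\delta(\Sigma)$, and let $\Sigma^{(i)}$ be $\Sigma$ with the first $i$ new words appended. Let $E_i$ be the event $\delta(\Sigma^{(i)})\leq\theta$. The probabilities $p_i=\Prob(E_i)$ are non-increasing. On $E_i$ we have the lattice $\Lambda_i=\Lambda(\Sigma^{(i)},\theta)$.

By Nakayama's Lemma, $\Lambda_i$ has a basis taken from the spanning set in (ii). This basis involves at most $n^4$ of the new words, and deleting any other new word leaves $\Lambda_i$ unchanged. The new words are exchangeable, so
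$$\Prob(E_i\text{ and }\Lambda_i\neq\Lambda_{i-1})\leq n^4/i.$$
If $\Lambda_i=\Lambda_{i-1}$, then the $i$-th new word $g$ has $d_{\Lambda_{i-1}}(g)\leq\theta$. Given the earlier words, this has probability at most $7/8$ by Lemma \ref{diffuse}. Thus $p_i\leq\frac78p_{i-1}+n^4/i$.

Summing over $m/2<i\leq m$ shows that the sum of these $p_i$ is at most $7+8n^4\leq9n^4$. Hence $p_m\leq18n^4/m=1/2n^2$.
\end{proof}

We now fix some constants, which depend only on $n$ and $r$. Let $M=r+36n^8$. Let $\cS_0\subset F_M$ be given by Theorem \ref{span} for the field $\C$ and dimension $n^2$, and let $\ell$ be the greatest length of its words. Put
\begin{gather*}
N_0=(2\ell+2n^2+4)^{(2M+3)n^4+2},\qquad N=(Y+1)N_0,\\
T=600Mn^4N^2,\qquad Q=2T+2\ell+2Y+2.
\end{gather*}
Both $|\cS_0|$ and $\log Q$ are at most $(rn)^{O(1)}$. An alphabet with fewer than $M$ letters can be padded with copies of the identity, which changes neither $\delta(\Sigma)$ nor $\Lambda(\Sigma)$. We can then read elements of $F_M$ as words in $\Sigma$.

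\begin{lemma}\label{gap}
Suppose $\Sigma$ has $M$ letters and a $Q$-gap, and let $h$ have law $\nu_T(\Sigma)$. With probability at least $1/16$ there are $w,w'\in\cS_0$ with $\tr(whw')\notin\cO$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(\Sigma)$, $\Lambda=\Lambda(\Sigma)$, and
$$\eta=(Q-Y-2)\delta=(2T+2\ell+Y)\delta.$$
Norms without a subscript refer to $\Lambda$. Let $V$ be the span of the $e_i$ of depth at most $Y$, let $V'$ be the span of the others, and let $P$ be the projection onto $V$ along $V'$. For $e_l\in V'$ we have $\|\tr(e_l)\|=\|\langle e_l,1\rangle\|\leq-Q\delta$. Since $\tr(1)$ is a unit, $V\neq0$. Put $v=P(1)$ and $\phi=\tr|_V$.

\subsubsection*{Step 1} We approximate $\rho$ by a representation on $V$. Take $a\in\Lambda$, $e_i\in V$ and $e_l\in V'$. The coefficient of $e_i$ in $ae_l$ is $\langle e_l,e_ia\rangle/\langle e_i,e_i\rangle$, which has norm at most $(Y-Q)\delta$.

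Let $L$ be left multiplication by a letter, and put $\widetilde L=L-PL(1-P)$. Then $\|L^{\pm1}\|\leq\delta$, and by the preceding estimate $\|L^{-1}\widetilde L-1\|\leq-\eta$. So $\widetilde L$ is invertible, $\|\widetilde L^{\pm1}\|\leq\delta$, and $\|\widetilde L^{\pm1}-L^{\pm1}\|\leq\delta-\eta$. The operators $\widetilde L$ preserve $V'$, so they define a representation $\pi$ of $F_M$ on $\mathcal A/V'\cong V$. Replacing one letter at a time, and using the bound for the trace on $V'$, we get for all words $w$ and all $x\in\mathcal A$
\begin{align}
\|\pi(w)Px-P(wx)\|&\leq|w|\delta-\eta+\|x\|,\label{ap1}\\
\|\phi(\pi(w)Px)-\tr(wx)\|&\leq|w|\delta-\eta+\|x\|.\label{ap2}
\end{align}

\subsubsection*{Step 2} We show that $\|\pi(h)\|>N\delta$ with probability at least $1/16$. Let $a=\tau^{\delta|u|}u$ be as in (i). Its eigenvalues lie in $\cO$ since $a\in\Lambda$, and their residues are not all zero. By a Vandermonde determinant, $\tr(a^j)$ is a unit for infinitely many $j$. By \eqref{ap2}, so is $\phi\big((\tau^{\delta|u|}\pi(u))^jv\big)$. Hence the powers of $\tau^{\delta|u|}\pi(u)$ do not tend to zero, and $\|\pi(u)\|_U\geq\delta|u|$ for every lattice $U$ in $V$.

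So Lemma \ref{diffuse} applies to $\pi$, with $\theta=N\delta$ and $Z=V\cap\Lambda$. The assertion follows because $h$ and $h^{-1}$ have the same law.

\subsubsection*{Step 3} Let $H$ be an operator on $V$ with $\|H\|=0$. We find words $u_1,u_2$ of length less than $n^2$ such that
\begin{equation}\label{short}
\|\phi(\pi(u_1)H\pi(u_2)v)\|\geq-Y\delta.
\end{equation}
By (ii), there is such a $u_2$ with $\|HP(\tau^{\delta|u_2|}u_2)\|=0$. By \eqref{ap1}, the vector $x=\tau^{\delta|u_2|}H\pi(u_2)v$ also has norm $0$. As $x\in V$, we have $\|\langle e_i,x\rangle\|\geq-Y\delta$ for some $i$. By (ii) again, $\|\tau^{\delta|u_1|}\tr(u_1x)\|\geq-Y\delta$ for some $u_1$. Since $\eta>Y\delta$, inequality \eqref{ap2} gives $\|\tau^{\delta|u_1|}\phi(\pi(u_1)x)\|\geq-Y\delta$. Removing the powers of $\tau$ can only increase the norm, so \eqref{short} holds.

\subsubsection*{Step 4} We replace $u_1,u_2$ by words in $\cS_0$. Regard the entries of the $\pi(\sigma_i)$, of their inverses, and of $H$, $v$ and $\phi$ as independent variables. There are at most $(2M+3)n^4$ of them. Consider the polynomials $\phi(\pi(w)H\pi(w')v)$ for $w,w'\in\cS_0$, together with the quadratic equations that define the inverses. By the choice of $\cS_0$, the polynomial $\phi(\pi(u_1)H\pi(u_2)v)$ vanishes on their common complex zeros. All degrees are at most $2\ell+2n^2+3$, so Theorem \ref{null} gives an identity whose exponent and coefficient degrees are at most $N_0$.

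Evaluate this identity at our data, written in the basis $e_i$, where every variable has norm at most $\delta$. By \eqref{short}, some $\phi(\pi(w)H\pi(w')v)$ has norm at least $-N_0Y\delta-N_0\delta=-N\delta$. After rescaling, for every operator $H$ on $V$,
$$\max_{w,w'\in\cS_0}\|\phi(\pi(w)H\pi(w')v)\|\geq\|H\|-N\delta.$$

Take $H=\pi(h)$. By Step 2, with probability at least $1/16$ some $\phi(\pi(whw')v)$ is not in $\cO$. Since $|whw'|\leq2T+2\ell$, inequality \eqref{ap2} shows that it differs from $\tr(whw')$ by an element of $\cO$.
\end{proof}

\begin{proposition}\label{hyperbolic}
There is a random set $\mathcal W\subset F_r$, whose law depends only on $n$ and $r$, consisting of at most $(rn)^{O(1)}$ words of length at most $\exp((rn)^{O(1)})$, with the following property. For each unbounded $\rho:F_r\to\SL(n,K)$, with probability at least $1/32$ some $w\in\mathcal W$ has $\tr\rho(w)\notin\cO$.
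\end{proposition}

\begin{proof}
Start with $\Sigma_0=(x_1,\dots,x_r)$. For $0\leq j<n^2$, obtain $\Sigma_{j+1}$ from $\Sigma_j$ as in Lemma \ref{grow}. All of these alphabets have at most $M$ letters. For each $j\leq n^2$, pad $\Sigma_j$ to $M$ letters, draw $h_j$ from $\nu_T(\Sigma_j)$, and form the words $wh_jw'$ in $\Sigma_j$ with $w,w'\in\cS_0$. Let $\mathcal W$ consist of all these words. There are at most $(n^2+1)|\cS_0|^2$ of them, and their length in $F_r$ is at most $(2T')^{n^2}(2T+2\ell)$.

Fix $\rho$. With probability at least $1/2$ we have $\delta(\Sigma_{j+1})>Q\delta(\Sigma_j)$ for all $j$. In that case \eqref{depth} shows that $y_i(\Sigma_j)\leq Q$ implies $y_i(\Sigma_{j+1})\leq Y$. So the number of depths that are at most $Y$ never decreases, and it increases after each $\Sigma_j$ with no $Q$-gap. There are at most $n^2$ depths, so one of $\Sigma_0,\dots,\Sigma_{n^2}$ has a $Q$-gap. Apply Lemma \ref{gap} to the first such alphabet.
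\end{proof}

\begin{theorem}\label{finite}
There is a set $\cS\subset F_r$ of at most $(rn)^{O(1)}$ words such that $t_\cS:\fX\to\C^\cS$ is finite and injective. Consequently $t_\cS$ is a homeomorphism onto a closed subvariety, and $\C[\fX]$ is the normalization of the subring generated by $\{\tr(w)\ |\ w\in\cS\}$.
\end{theorem}

\begin{proof}
On $\SL(n)^r$, the function $\tr(w)$ is a polynomial of degree at most $n|w|$ in $rn^2$ variables. Apply Lemma \ref{sample}, in setting (P), to the traces of the words in $\mathcal W$. We obtain $(rn)^{O(1)}$ words such that every unbounded representation has a non-integral trace on one of them. Let $\cS$ be the union of these words with those of Theorem \ref{separate}. Then $t_\cS$ is injective.

For a morphism of complex varieties, properness can be tested on formal arcs. So take a $\C((\tau))$-point of $\fX$ whose image lies in $\C[[\tau]]^\cS$. Since $K$ is algebraically closed, this point comes from some $\rho:F_r\to\SL(n,K)$. By the choice of $\cS$, all traces of $\rho$ lie in $\cO\cap\C((\tau))=\C[[\tau]]$. They generate $\C[\fX]$, so the point extends over $\C[[\tau]]$. Thus $t_\cS$ is proper, and being affine it is finite.

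A finite injective morphism of complex varieties is a homeomorphism onto its closed image, and it is birational onto that image. As $\fX$ is normal, it is the normalization of the image.
\end{proof}

\begin{remark}
If $\Gamma$ is any group with $r$ generators, then $\fX(\Gamma,\SL(n,\C))$ is closed in $\fX$. So the same words give a finite injective trace map for $\Gamma$, whatever its relations are.
\end{remark}

\section{\texorpdfstring{$\SU(p,q)$}{SU(p,q)} character variety of a rank 2 free group.}

Let $p+q=n$. Theorem \ref{separate} gives $O(n^4\log n)$ traces that determine any completely reducible pair in $\SU(p,q)$ up to conjugation in $\SL(n,\C)$. If two irreducible pairs in $\SU(p,q)$ are conjugate by $g$, then by Schur's Lemma $g$ multiplies the Hermitian form by a real scalar. When $p\neq q$ this scalar is positive, so the pairs are conjugate in $\SU(p,q)$. When $p=q$ one must also allow $g$ to change the sign of the form.

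For generic pairs a much shorter and explicit list suffices. We start with the complex group.

\begin{theorem}\label{generic}
Let $I$ be a set of $n$ consecutive integers containing $0$. The $n^2-1$ functions $\tr(A^iB^j)$, for $i,j\in I$ not both zero, are algebraically independent on $\fX=\fX(F_2,\SL(n,\C))$. Together with $c=\tr(ABA^{-1}B^{-1})$ they generate the field $\C(\fX)$.
\end{theorem}

\begin{proof}
Since $\det A=1$, Newton's identities for $A$ and $A^{-1}$ show that the $\tr(A^i)$ with $i\in I$ determine the characteristic polynomial of $A$. The same holds for $B$. By the Cayley--Hamilton theorem, the algebra generated by our $n^2-1$ functions therefore contains every $\tr(A^iB^j)$. So we may take $I=\{0,\dots,n-1\}$.

The functions $\tr(A^i)$ and $\tr(B^j)$, $1\leq i,j<n$, have independent differentials at a generic point, and they are unchanged when $B$ alone is conjugated. The derivative of $\tr(A^iB^j)$ under conjugation of $B$ in the direction $X$ is $\tr(X(B^jA^i-A^iB^j))$. So it suffices to show that the matrices $B^jA^i-A^iB^j$, $1\leq i,j<n$, are generically linearly independent. This condition is open and unaffected by scaling $A$ and $B$, so one example among all matrices is enough. Take $A=\sum_sE_{s,s+1}$ and $B=\sum_s\epsilon^sE_{s+1,s}$. As $\epsilon\to0$,
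$$\epsilon^{-j(j+1)/2}(B^jA^i-A^iB^j)\longrightarrow E_{j+1,i+1}-A^iE_{j+1,1}.$$
These limits are independent, as one sees by deleting the first column. This proves the first statement.

Now write a generic pair as $A=\mathrm{diag}(\alpha)$ and $B=g\,\mathrm{diag}(\beta)\,g^{-1}$. Let $L=\C(\alpha,\beta)$, where $\prod\alpha_i=\prod\beta_j=1$. Let $E$ be the field generated by the ratios $g_{ij}g_{kl}/g_{kj}g_{il}$. It is the field of rational functions of $g$ invariant under diagonal matrices on both sides, and it has transcendence degree $(n-1)^2$. The compositum $LE$ is the function field of pairs with ordered eigenvalues, so it has degree $(n!)^2$ over $\C(\fX)$.

Put $R_{kl}=g_{kl}(g^{-1})_{lk}$; this matrix is the relative gain array studied in \cite{JS}. Then
$$\tr(A^iB^j)=\sum_{k,l}\alpha_k^i\beta_l^jR_{kl}.$$
By the first statement, $E$ is algebraic over $E_0=\C(R_{kl})$. Let $\Omega$ be the field generated by our $n^2$ traces. Inverting two Vandermonde matrices shows that $L\Omega$ contains $E_0$.

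Consider an embedding of $LE$ in its algebraic closure that fixes $L\Omega$. It maps $E$ into the algebraic closure of $E_0$, which is linearly disjoint from $L$ over $\C$. Since it fixes $c$, it fixes each coefficient of $c$ as a Laurent polynomial in $\alpha$ and $\beta$. For $i\neq k$ and $j\neq l$, the coefficient of $\alpha_i\alpha_k^{-1}\beta_j\beta_l^{-1}$ is
$$g_{ij}(g^{-1})_{jk}\,g_{kl}(g^{-1})_{li}=R_{kj}R_{il}\,\frac{g_{ij}g_{kl}}{g_{kj}g_{il}}.$$
So the embedding fixes $E$, and $L\Omega=LE$. Finally, $\Omega$ contains the coefficients of both characteristic polynomials, so $[L\Omega:\Omega]\leq(n!)^2$. Since $\Omega\subset\C(\fX)$, we conclude that $\Omega=\C(\fX)$.
\end{proof}

As $\dim\fX=n^2-1$, this list is within one of the shortest possible.

\begin{corollary}\label{supq}
Outside a proper real algebraic subset of $\SU(p,q)^2$, a pair is determined up to conjugation in $\SL(n,\C)$ by $(n^2+1)/2$ traces if $n$ is odd, and by $n^2/2+2$ traces if $n$ is even. If $p\neq q$, it is determined up to conjugation in $\SU(p,q)$. In particular, the 10 traces in Table \ref{ten} determine a generic pair in $\SU(3,1)$.
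\end{corollary}

\begin{table}[!ht]
\begin{center}
\begin{tabular}{|c|c|}
\hline
Word Length & Trace\\
\hline
$1$ & $\tr(A),\ \tr(B)$\\
\hline
$2$ & $\tr(A^2),\ \tr(B^2),\ \tr(AB),\ \tr(A^{-1}B)$\\
\hline
$3$ & $\tr(A^2B),\ \tr(AB^2)$\\
\hline
$4$ & $\tr(A^2B^2),\ \tr(ABA^{-1}B^{-1})$\\
\hline
\end{tabular}
\caption{Generic coordinates for pairs in $\SU(3,1)$}\label{ten}
\end{center}
\end{table}

\begin{proof}
By Theorem \ref{generic}, the $n^2$ traces there distinguish each point of a dense Zariski open subset of $\fX$ from all other points of $\fX$. We may assume this subset consists of irreducible pairs. It meets the image of $\SU(p,q)^2$, because $\SU(p,q)$ is Zariski dense in $\SL(n,\C)$. It remains to shorten the list, using
$$\tr(A^{-i}B^{-j})=\overline{\tr(A^iB^j)}.$$

If $n$ is odd, take $I$ symmetric about $0$. Keep $c$ and one index from each pair $\pm(i,j)$. This leaves $(n^2+1)/2$ traces.

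If $n=2m$, take $I=\{1-m,\dots,m\}$. Keep $c$, and one index from each pair $\pm(i,j)\neq(0,0)$ with $|i|,|j|<m$. Also keep $(m,j)$ for $0\leq j\leq m$, and $(i,m)$ for $0\leq i<m$. These $n^2/2+2$ traces determine both characteristic polynomials. By the Cayley--Hamilton theorem, $A^m+A^{-m}$ is then a known combination of the $A^i$ with $|i|<m$. So for $0<j<m$ we recover $\tr(A^mB^{-j})$ from $\tr(A^{-m}B^{-j})=\overline{\tr(A^mB^j)}$. The traces $\tr(A^{-i}B^m)$ are recovered in the same way.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLLR} R. Aleliunas, R. Karp, R. Lipton, L. Lov\'asz and C. Rackoff, \emph{Random walks, universal traversal sequences, and the complexity of maze problems}, Proc. 20th FOCS (1979), 218--223.

\bibitem{BB} O. Becker and E. Breuillard, \emph{Uniform spectral gaps, non-abelian Littlewood--Offord and anti-concentration for random walks}, arXiv:2512.15364.

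\bibitem{BF} E. Breuillard and K. Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier 71 (2021), 317--391.

\bibitem{cla} K. Clarkson, \emph{Las Vegas algorithms for linear and integer programming when the dimension is small}, J. ACM 42 (1995), 488--499.

\bibitem{FS} M. Forbes and A. Shpilka, \emph{Explicit Noether normalization for simultaneous conjugation via polynomial identity testing}, Proc. APPROX--RANDOM (2013), 527--542.

\bibitem{gold} W. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory II, EMS (2009), 611--684.

\bibitem{GL} K. Gongopadhyay and S. Lawton, \emph{Invariants of pairs in $\SL(4,\C)$ and $\SU(3,1)$}, arXiv:1602.08392.

\bibitem{HW} D. Haussler and E. Welzl, \emph{$\varepsilon$-nets and simplex range queries}, Discrete Comput. Geom. 2 (1987), 127--151.

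\bibitem{HS} J. Heintz and C.-P. Schnorr, \emph{Testing polynomials which are easy to compute}, Proc. 12th STOC (1980), 262--272.

\bibitem{JS} C. Johnson and H. Shapiro, \emph{Mathematical aspects of the relative gain array $(A\circ A^{-T})$}, SIAM J. Algebraic Discrete Methods 7 (1986), 627--644.

\bibitem{kol} J. Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. 1 (1988), 963--975.

\bibitem{law} S. Lawton, \emph{Generators, relations and symmetries in pairs of $3\times3$ unimodular matrices}, J. Algebra 313 (2007), 782--801.

\bibitem{lu} Z. Lu, \emph{Explicit matrix hitting points for noncommutative algebraic branching programs}, arXiv:2610.37677.

\bibitem{mul} K. Mulmuley, \emph{Geometric complexity theory V: Efficient algorithms for Noether normalization}, J. Amer. Math. Soc. 30 (2017), 225--309.

\bibitem{P} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

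\bibitem{raj} C. S. Rajan, \emph{On strong multiplicity one for $l$-adic representations}, Int. Math. Res. Not. (1998), 161--172.

\bibitem{Ra} Yu. Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 723--756.

\bibitem{RBG} L. R\'onyai, L. Babai and M. Ganapathy, \emph{On the number of zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc. 14 (2001), 717--735.

\bibitem{will} P. Will, \emph{Traces, cross-ratios and 2-generator subgroups of $\SU(2,1)$}, Canad. J. Math. 61 (2009), 1407--1436.

\end{thebibliography}

\end{document}
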